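\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[body={13cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\inv}{inv}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\A{{\mathbb A}}
\def\I{{\mathbb I}}
\def\X{{\mathbf X}}
\def\q{{\mathfrak q}}

\begin{document}

\title[Congruence Units and Integral Points]
{Congruence Units and Integral Points for Groups of Multiplicative Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


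\maketitle

\section*{\it Abstract}

Wei and Xu constructed admissible groups of ideles, and from them a finite subgroup of the Brauer group, which decide whether an integral model of a trivial torsor under a group of multiplicative type has an integral point. We give a short and elementary proof of their theorem, in which the admissible group is specified by one rational integer. Strong approximation for groups of multiplicative type follows.

\bigskip

{\it MSC classification} : 11G35, 11R27, 11R37, 14F22, 14G25, 20G30

\bigskip

{\it Keywords} : integral point, group of multiplicative type, admissible group, congruence subgroup, Brauer-Manin obstruction, strong approximation.

\section*{Introduction}

The Brauer-Manin obstruction for integral points on homogeneous spaces was introduced by Colliot-Th\'el\`ene and Xu \cite{CTX}. For torsors under tori, Harari \cite{Ha} proved by arithmetic duality that there is no other obstruction; see \cite{Dem} and \cite{HS} for further results obtained by duality. A compactness argument of Colliot-Th\'el\`ene shows that finitely many Brauer classes suffice, without identifying them. Wei and Xu constructed such classes for multi-norm tori in \cite{WX1} and for all groups of multiplicative type in \cite{WX2}. Their main theorem \cite[Theorem 1.10]{WX2} is the construction of an \emph{admissible} group of ideles (Definition \ref{adm} below). We give a simpler proof of it, which is equally constructive and needs no extra hypothesis.

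The proof in \cite{WX2} embeds the group in a quasi-trivial torus with quotient $T$, extracts a root of a rational point of $T$, and lifts that root by a section defined up to isogeny. Finding the root takes the finiteness of a class group of $T$ and a bound for the Tate-Shafarevich groups of all $T[k]$, which rests on the Grunwald-Wang theorem. The root is then determined only up to torsion, and this is corrected prime by prime on integral models. A further lemma shows that the resulting group is open.

We keep the plan of extracting a root and lifting it, but carry it out inside the group of units congruent to $1$ modulo $m$ in a splitting field. For $m\geq 3$ this group is torsion-free. Roots in it are therefore unique, hence Galois equivariant, and they satisfy all the local conditions at once. Class groups, Galois cohomology, the Grunwald-Wang theorem and the local corrections all drop out of the construction, and openness is evident. Its arithmetic inputs are Hensel's lemma, the finite generation of the unit group, and the following weak form of the density theorem \cite[Chapter VI, (3.8)]{Ne}:
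\begin{itemize}
\item[$(*)$] in a nontrivial finite extension of number fields, infinitely many primes do not split completely.
\end{itemize}

That the roots exist (Lemma \ref{units}) is a theorem of Chevalley \cite{Ch}, which we prove in full. A form of it is deduced from the Grunwald-Wang theorem in \cite[Corollary 1.9]{WX1}, though not used in the construction there. Like Chevalley we pass through a cyclotomic extension, and as in \cite{WX1,WX2} we choose one prime for each class of units. The laborious part of Chevalley's proof is the descent from the cyclotomic extension (see \cite{Ba,Bi,GGR}, and the related theorem of Schinzel \cite{Sc}). Here it takes a few lines: we look at ratios of conjugates, as Chevalley does for the extension generated by $\sqrt{-1}$ (see \cite[Proposition 3.3]{Bi}), but inside the completion at one auxiliary prime. Lemma \ref{average} is Maschke's averaging argument and makes \cite[Lemma 1.1]{WX2} explicit. Applying Chevalley's theorem to adelic quotients is a classical idea; compare Deligne's analogous embedding theorem for Shimura varieties \cite[Proposition 1.15]{De}.

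Section 1 contains the whole proof of the main theorem and the resulting criterion for integral points. For completeness, Sections 2 and 3 derive the finite Brauer-Manin obstruction and strong approximation \cite[Theorems 2.4 and 3.2]{WX2}. These two deductions are essentially those of Wei and Xu. Statements in \cite{WX1,WX2} are numbered as in the arXiv versions.

Throughout, $F$ is a number field with ring of integers $o_F$, set of primes $\Omega_F$, adele ring $\A_F$ and idele group $\I_F$. We put $F_\infty=F\otimes_\Q\mathbb R$, and $o_{F_p}=F_p$ when $p$ is infinite. For a multiplicative abelian group $B$, we write $B^n$ for the product of $n$ copies of $B$ and $[l]B$ for the subgroup of $l$-th powers.

We fix an $F$-group $G$ of multiplicative type, possibly disconnected, with character module $\hat G$. We also fix a separated $o_F$-scheme $\X$ of finite type whose generic fiber $X_F$ is a $G$-torsor with a rational point $Q$, and put
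$$\X_\A=\prod_{p\in\Omega_F}\X(o_{F_p})\subseteq X_F(\A_F).$$
Thus $\X(o_F)=X_F(F)\cap\X_\A$. For a subgroup $b$ of $\Br(X_F)$, the set $\X_\A^{\,b}$ consists of those $(x_p)\in\X_\A$ with $\sum_p\inv_p\beta(x_p)=0$ for all $\beta\in b$.

\section{Construction of admissible groups}

Let $E/F$ be a finite Galois extension splitting $G$, with group $\Delta$. Choose any exact sequence of $\Delta$-modules
\begin{equation}\label{res}
0\longrightarrow R\longrightarrow P\longrightarrow\hat G\longrightarrow 0,
\qquad P=\bigoplus_{i=1}^n\Z[\Delta]e_i .
\end{equation}
This amounts to choosing a closed embedding $G\hookrightarrow (\mathrm{Res}_{E/F}\G_m)^n$, by which we regard $G(\A_F)$ as a topological subgroup of $\I_E^n$. For every $\Delta$-module $B$ we identify $B^n$ with $\Hom_\Delta(P,B)$ by evaluation at $e_1,\dots,e_n$. Since $G(A)=\Hom_\Delta(\hat G,(E\otimes_FA)^\times)$ for every $F$-algebra $A$, we have
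\begin{equation}\label{points}
G(\A_F)=\{g\in\I_E^n:\ g|_R=1\},\qquad
G(F)=\{g\in(E^\times)^n:\ g|_R=1\}.
\end{equation}

\begin{lem}\label{average}
Let $c$ be the exponent of the torsion subgroup of $\hat G$ and let $l=c\,[E:F]$. There is a $\Delta$-homomorphism $\rho:P\to R$ whose restriction to $R$ is multiplication by $l$.
\end{lem}

\begin{proof}
Let $R'\subseteq P$ be the preimage of the torsion subgroup of $\hat G$, so that $cR'\subseteq R\subseteq R'$. As $P/R'$ is a free abelian group, there is a $\Z$-linear projection $\pi$ of $P$ onto $R'$. Take $\rho=\sum_{\sigma\in\Delta}\sigma\circ c\pi\circ\sigma^{-1}$.
\end{proof}

For a positive integer $m$, let $V(m)$ be the group of ideles of $E$ whose component at every finite prime is a unit congruent to $1$ modulo $m$. No condition is imposed at infinity. This is a $\Delta$-stable open subgroup of $\I_E$. Put
$$\Gamma(m)=E^\times\cap V(m)=\{x\in o_E^\times:\ x\equiv1 \bmod m\}.$$
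If $m\geq3$, then $\Gamma(m)$ is torsion-free. Indeed, a root of unity $\zeta\neq1$ in $E$ satisfies $0<|N_{E/\Q}(\zeta-1)|\leq2^{[E:\Q]}$, so $m$ does not divide $\zeta-1$.

\begin{lem}[Chevalley]\label{units}
For any positive integers $m$ and $l$, there is a positive multiple $N$ of $m$ such that $\Gamma(N)\subseteq[l]\Gamma(m)$.
\end{lem}

\begin{proof}
Let $h$ be the order of $(o_E/mo_E)^\times$. Choose a finite prime $\q\nmid hl$ of $E$, let $r$ be the order of $(o_E/\q)^\times$, and put
$$d=rhl,\qquad L=E(\mu_d).$$
Note that $\q\nmid d$. Let $\alpha_1,\dots,\alpha_s$ represent those classes of the finite group $o_E^\times/[d]o_E^\times$ which are not $d$-th powers in $L$. By $(*)$ applied to the Kummer extension $L(\sqrt[d]{\alpha_j})/L$, there is a finite prime $\q_j\nmid d$ of $L$ such that $\alpha_j$ is not a $d$-th power in $L_{\q_j}$. Let $N$ be the least positive multiple of $m$ lying in all of $\q,\q_1,\dots,\q_s$.

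Let $x\in\Gamma(N)$. By Hensel's lemma, $x$ is a $d$-th power in every $L_{\q_j}$, so it lies in the class of no $\alpha_j$. Hence the polynomial $t^d-x$ splits in $L$.

By Hensel's lemma again, $t^d-x$ has a root $y$ in $E_\q$. The subfield $E(y)$ of $E_\q$ embeds over $E$ into the abelian extension $L$, so it is Galois over $E$. For $\sigma\in\Gal(E(y)/E)$, the ratio $\sigma(y)/y$ is thus a $d$-th root of unity \emph{in $E_\q$}. Such roots of unity inject into $(o_E/\q)^\times$ because $\q\nmid d$, and so $(\sigma(y)/y)^r=1$. Therefore $z=y^r$ lies in $E$. It is a unit since $z^{hl}=x$. Consequently $z^h\in\Gamma(m)$ and $x=(z^h)^l$.
\end{proof}

Let $\Stab_\A(\X)$ be the product, over all $p\in\Omega_F$, of the stabilizers of $\X(o_{F_p})$ in $G(F_p)$. For finite $p$ the set $\X(o_{F_p})$ is compact and open in $X_F(F_p)$, so its stabilizer is open. For almost all $p$, the isomorphism $g\mapsto gQ$ identifies this set with the group of $o_{F_p}$-points of a fixed model of $G$, and that group is then the stabilizer. Hence $\Stab_\A(\X)$ is an open subgroup of $G(\A_F)$ containing $G(F_\infty)$.

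\begin{definition}[{\cite[Definition 1.9]{WX2}}]\label{adm}
An $\X$-admissible group is an open subgroup $\Xi\subseteq\I_E^n$ containing $\Stab_\A(\X)$ for which the natural homomorphism
$$G(\A_F)/G(F)\Stab_\A(\X)\longrightarrow\I_E^n/(E^\times)^n\,\Xi$$
has trivial kernel.
\end{definition}

Let $U$ be any open subgroup of $G(\A_F)$ containing $G(F_\infty)$. The finite parts of the groups $V(m)$ form a basis of neighbourhoods of $1$ in the finite ideles, so there is an integer $m\geq3$ with
\begin{equation}\label{level}
G(\A_F)\cap V(m)^n\subseteq U .
\end{equation}
We can now prove the main theorem.

\begin{thm}\label{main}
Let $U$ and $m\geq 3$ satisfy \eqref{level}, let $l$ be as in Lemma \ref{average}, and let $N$ be given by Lemma \ref{units} for $m$ and $l$. Then the open subgroup
$$\Xi=U\cdot V(N)^n$$
of $\I_E^n$ satisfies $G(\A_F)\cap(E^\times)^n\,\Xi=G(F)\,U$. In particular, $\X$-admissible groups always exist: $\Xi$ is one when $U=\Stab_\A(\X)$.
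\end{thm}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $g\in G(\A_F)\cap(E^\times)^n\,\Xi$. After multiplying $g$ by an element of $U$, we may write
$$g=av\qquad\text{with}\quad a\in(E^\times)^n,\quad v\in V(N)^n .$$
Since $g|_R=1$, the homomorphism $a|_R=v^{-1}|_R$ takes its values in
$$E^\times\cap V(N)=\Gamma(N)\subseteq[l]\Gamma(m).$$
As $\Gamma(m)$ is torsion-free, the $l$-th power map $\Gamma(m)\to[l]\Gamma(m)$ is an isomorphism of $\Delta$-modules. So $a|_R=\varepsilon^l$ for some $\varepsilon\in\Hom_\Delta(R,\Gamma(m))$. Put
$$\gamma=\varepsilon\circ\rho\in\Hom_\Delta(P,\Gamma(m))=\Gamma(m)^n .$$
Then $\gamma|_R=\varepsilon^l=a|_R$ by Lemma \ref{average}, so both factors of
$$g=(a\gamma^{-1})\cdot(\gamma v)$$
are trivial on $R$. By \eqref{points}, the first lies in $G(F)$, and the second lies in $G(\A_F)\cap V(m)^n\subseteq U$.
\end{proof}

\begin{rem}
The integer $N$ depends only on $E$, $m$ and $l$. The proof of Lemma \ref{units} finds it from generators of $o_E^\times$ by a finite search, since each $\q_j$ is recognized by a power residue test. Any multiple $N$ of $m$ with $\Gamma(N)\subseteq[l]\Gamma(m)$ serves equally well. For instance, if $E$ is $\Q$ or imaginary quadratic, then $\Gamma(m)=1$ and one can take $N=m$.
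\end{rem}

For $x\in X_F(\A_F)$, define $f(x)=(f_1(x),\dots,f_n(x))\in G(\A_F)\subseteq\I_E^n$ by $x=f(x)Q$. Let $\Xi$ be any $\X$-admissible group, and choose open subgroups $\Xi_i\subseteq\I_E$ with $\prod_{i=1}^n\Xi_i\subseteq\Xi$. Class field theory provides finite abelian extensions $K_i/E$ whose Artin maps
$$\psi_{K_i/E}:\ \I_E\longrightarrow\Gal(K_i/E)$$
have kernels $E^\times\Xi_i$. For the group of Theorem \ref{main} one can take $\Xi_i=V(N)$, and then every $K_i$ is the ray class field of $E$ modulo $N$.

\begin{cor}\label{artin}
The following conditions are equivalent.
\begin{enumerate}
\item $\X(o_F)\neq\emptyset$.
\item Some $x\in\X_\A$ satisfies $\psi_{K_i/E}(f_i(x))=1$ for $1\leq i\leq n$.
\item Some $x\in\X_\A$ satisfies $f(x)\in(E^\times)^n\,\Xi$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from $\ker\psi_{K_i/E}=E^\times\Xi_i$. Assume (3). By admissibility, $f(x)=gu$ with $g\in G(F)$ and $u\in\Stab_\A(\X)$. Then $gQ=u^{-1}x$ lies in $X_F(F)\cap\X_\A=\X(o_F)$.
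\end{proof}

\section{Finite Brauer-Manin obstruction}

We now express condition (2) of Corollary \ref{artin} by Brauer classes. Each $f_i$ is given by an invertible function on $X_E=X_F\times_FE$, namely the character of $G_E\cong X_E$ which is the image of $e_i$ in $\hat G$. Let $K/E$ be a finite abelian extension and $\chi\in\Hom(\Gal(K/E),\Q/\Z)$. Write $\delta\chi\in H^2(E,\Z)$ for the coboundary of $\chi$, and put
$$\beta_{i,\chi}=\Cores_{E/F}(f_i\cup\delta\chi)\in\Br(X_F).$$
This class is additive in $\chi$ and vanishes over $\bar F$.

We recall two facts of local class field theory \cite[Chapter XI, \S\S2--3]{Se}. Corestriction preserves the invariant of a Brauer class over a local field. For a prime $w$ of $E$ and $a\in E_w^\times$, the invariant of $a\cup\delta\chi$ is the value of $\chi$ on the local Artin symbol of $a$. Since corestriction commutes with evaluation at points, every $x=(x_p)\in X_F(\A_F)$ satisfies
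\begin{equation}\label{eval}
\sum_{p\in\Omega_F}\inv_p\beta_{i,\chi}(x_p)
=\sum_{w\in\Omega_E}\inv_w\bigl(f_i(x)_w\cup\delta\chi\bigr)
=\chi\bigl(\psi_{K/E}(f_i(x))\bigr).
\end{equation}

\begin{definition}
With $\Xi$ and $K_i$ as in Corollary \ref{artin}, let $b(\Xi)$ be the finite subgroup of $\Br(X_F)$ generated by the $\beta_{i,\chi}$ with $1\leq i\leq n$ and $\chi\in\Hom(\Gal(K_i/E),\Q/\Z)$.
\end{definition}

This is the group of \cite[Definition 2.3]{WX2}, because the Shapiro isomorphism $H^2(E,\bigoplus_i\Z e_i)\cong H^2(F,P)$ used there is induced by inclusion followed by corestriction.

\begin{thm}\label{brauer}
For every $\X$-admissible group $\Xi$, in particular for the one constructed in Theorem \ref{main},
$$\X(o_F)\neq\emptyset\quad\Longleftrightarrow\quad\X_\A^{\,b(\Xi)}\neq\emptyset .$$
\end{thm}

\begin{proof}
Characters separate the elements of $\Gal(K_i/E)$. By \eqref{eval}, a point $x\in\X_\A$ therefore lies in $\X_\A^{\,b(\Xi)}$ exactly when $\psi_{K_i/E}(f_i(x))=1$ for all $i$. Now apply Corollary \ref{artin}.
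\end{proof}

\section{Application to strong approximation}

Characters are invertible functions on $G_{\bar F}$, so each $\xi\in H^2(F,\hat G)$ defines a class in $\Br(G)$. The Brauer-Manin pairing then gives a bilinear map
\begin{equation}\label{pair}
G(\A_F)\times H^2(F,\hat G)\longrightarrow\Q/\Z,\qquad
(g,\xi)\longmapsto\sum_{p\in\Omega_F}\inv_p\xi(g_p),
\end{equation}
which is locally constant in $g$ and vanishes on $G(F)$ (see \cite[\S8.2]{Po}). Its left kernel $H$ is thus a closed subgroup containing $G(F)$ and the identity component of $G(F_\infty)$. In particular $H_\infty=H\cap G(F_\infty)$ has finite index in $G(F_\infty)$.

\begin{thm}
The closure of $G(F)\,H_\infty$ in $G(\A_F)$ is $H$.
\end{thm}

\begin{proof}
Take $X_F=G$ and $Q=1$. The classes $\beta_{i,\chi}$ then come from $H^2(F,\hat G)$, since $f_i\in\hat G$. Let $g\in H$. Applying \eqref{eval} to the ray class fields of $E$, we get $g\in(E^\times)^nV(N)^n$ for every $N$. By Theorem \ref{main}, $g$ lies in $G(F)U$ for every open subgroup $U\supseteq G(F_\infty)$. Letting the finite part of $U$ shrink to $1$, we obtain
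$$g=\lim_{j\to\infty}a_jt_j\qquad\text{with}\quad a_j\in G(F),\quad t_j\in G(F_\infty).$$
After passing to a subsequence, all the $t_j$ lie in one coset $tH_\infty$ with $t\in G(F_\infty)$. Then $g$ lies in the closed set $tH$. Since $g\in H$, this forces $t\in H_\infty$, and hence $t_j\in H_\infty$ for all $j$.
\end{proof}

\end{document}
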